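# Exact relations for the vapour-liquid critical point of a symmetrical binary fluid mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vapour-liquid critical point of a symmetrical square-well mixture is studied as a function of the ratio $r$ of unlike to like attraction. Summation over the species turns the mixture into a pure square-well fluid with a short-range many-body interaction, which is proved to be of order $(1-r)^3$. It follows that, for any well width $\lambda$, the reduced critical temperature is $T_c(r)=\frac12(1+r)T_c(1)+\frac18(1-r)^2+O((1-r)^3)$, while the critical density is constant to the same order. These relations are proved for the apparent critical point of a finite system. They hold in the thermodynamic limit under the usual smoothness hypothesis of critical phenomena. For a wide well, and without expanding in $1-r$, the shift of the critical temperature caused by concentration fluctuations is calculated through relative order $\lambda^{-6}$. The results are consistent with the available simulations.

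PACS: 05.70.Jk

## 1. Introduction

A mixture of two identical fluids with a different attraction between unlike particles is the simplest system in which condensation competes with demixing. Its phase diagram is governed by the ratio $r$ of unlike to like attraction. Patsahan, Kozlovskii and Melnyk [1] calculated the vapour-liquid critical temperature and density of the square-well mixture as functions of $r$ by the collective variables method. They used a Gaussian measure for the concentration, a quartic measure for the density and a wave-vector cut-off, and solved the resulting equations numerically for two well widths.

Symmetrical mixtures have also been treated by mean-field theory and Monte Carlo (MC) simulation [2], by integral equations [3, 4] and by the hierarchical reference theory [5]. Each of these theories contains a closure or truncation whose error is unknown. The MC critical temperature used as a test in [1] has an uncertainty of one per cent, whereas that of the pure fluid is known about forty times more accurately [6]. We know of no exact result on $T_c(r)$ beyond its slope at $r=1$, which follows from conformal solution theory [7].

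In this paper we relate the critical point of the mixture directly to that of the pure fluid. The critical fluctuations are common to both systems and need not be approximated. We obtain the curvature of $T_c(r)$ at $r=1$, which turns out to be a pure number, and a formula for the cubic term. For a wide well we obtain the whole dependence on $r$ to two-loop order.

The tools are known. Averaging a Boltzmann factor over an internal variable goes back at least to Rushbrooke [8]. The polygon expansion is van der Waerden's [9], and it has been used to solve special cases of the lattice analogue of the mixture [10]. Expansions in the inverse range were developed in [11, 12], their two-loop form for fluids is given in [13], and their matching to the $\phi^4$ model is described in [14]. The new results are relations (9), (10) and (17)–(19), together with the error bounds behind the first two.

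Section 2 gives an exact representation of the partition function, with proofs in appendix A. In section 3 and appendix B we derive the coordinates of the critical point. Section 4 contains numerical values, a comparison with earlier work and an extension to non-symmetrical mixtures.

## 2. Representation of the grand partition function of the mixture

Consider hard spheres of unit diameter in a periodic box of volume $V$, much wider than the well. Two spheres closer than $\lambda$ form a *bond*. Its energy is $-\epsilon$ for like species and $-r\epsilon$ for unlike species. The temperature $T$ is measured in units of $\epsilon/k_B$, and each species has activity $z/2$.

Label the species by $s_i=\pm1$. The Boltzmann factor of a bond is $e^b(1+ts_is_k)$, where

$$e^{b}=\tfrac12\left(e^{1/T}+e^{r/T}\right),\qquad t=\tanh\frac{1-r}{2T}. \tag{1}$$

Let $n_2$ be the number of bonds. Then

$$\Xi=\sum_N\frac{z^N}{N!}\int d{\bf r}^N\,e^{\,bn_2+W},\qquad e^{W}=2^{-N}\sum_{\{s\}}\prod_{\rm bonds}(1+ts_is_k), \tag{2}$$

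where the integral runs over non-overlapping configurations. For $W=0$ this is the partition function $\Xi_1(b,z)$ of the pure square-well fluid at temperature $1/b$.

When the product is expanded, a term survives the summation only if each $s_i$ occurs an even number of times. Hence

$$e^W=\sum_{\gamma}t^{|\gamma|}, \tag{3}$$

where $\gamma$ runs over the sets of bonds in which every particle has even degree, and $|\gamma|$ is the number of bonds. The smallest non-empty such set is a triangle. If $n_3$ is the number of triangles,

$$W=t^3n_3+O(t^4). \tag{4}$$

Thus the first two orders in $1-r$ are contained entirely in $b$.

The hard core makes (4) uniform in the volume and the density. By comparison of volumes, a particle has at most $\Delta=(2\lambda+1)^3-1$ bonds. The following two statements are proved in appendix A.

**(A)** For $0\le t<1/(\Delta-1)$ and all $b$, $z$ and $V$,

$$\Xi_1(b,z)\le\Xi\le\Xi_1\!\left(b+\frac{(\Delta-1)t^3}{3[1-(\Delta-1)t]},\,z\right). \tag{5}$$

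**(B)** Let $t_0=1/(2e\Delta)$. For complex $|t|<t_0$ one has $W=\sum_Xw(X)$, where $X$ runs over bond-connected sets of at least three particles. Each $w(X)$ is analytic in $t$ and depends only on the bonds within $X$. For every particle $i$ and every $\kappa\ge0$ with $e^\kappa|t|\le t_0$,

$$\sum_{X\ni i}|w(X)|\,e^{\kappa|X|}\le\left(e^{\kappa}|t|/t_0\right)^3. \tag{6}$$

By (5), the pressure of the mixture in units of $k_BT$ lies between those of two pure fluids whose inverse temperatures differ by $O(t^3)$. This remains true at the critical point and at coexistence. By (6), $W$ is an exponentially decaying many-body interaction of strength $O(t^3)$.

## 3. The method

We denote by $T_1=1/b_1$, $z_1$, $\rho_1$ and $p_1$ the critical temperature, activity, total number density and pressure of the pure fluid with the same $\lambda$.

### 3.1. A well of arbitrary width

In a finite box an apparent critical point is defined by two smooth conditions $F_1=F_2=0$ on the probability distribution of $N$. For example, one may require that the third cumulant vanish and that the fourth-order cumulant ratio take its Ising value [15]. We take any such conditions that determine the point $(b_1,z_1)$ of the pure fluid in this box with a non-zero Jacobian.

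Only finitely many values of $N$ are possible, so by (2) and (3) the distribution is analytic in $b$, $\ln z$ and $t$. Let $\partial_g$ denote the derivative, at $g=0$, with respect to the coefficient of a term $gn_3$ added to the exponent for the pure fluid. Equation (4) gives

$$F_k(b,z,t)=F_k(b,z,0)+t^3\partial_gF_k+O(t^4).$$

By the implicit function theorem the mixture has a locally unique apparent critical point, with $z_c=z_1+O(t^3)$ and

$$b_c=b_1-\theta t^3+O(t^4), \tag{7}$$

$$\theta=\frac{\partial(F_1,F_2)}{\partial(g,\ln z)}\bigg/\frac{\partial(F_1,F_2)}{\partial(b,\ln z)}. \tag{8}$$

Put $s=1-r$. By (1), $b=(1-s/2)/T+\ln\cosh(s/2T)$. We insert this in (7) and multiply by $T_cT_1$:

$$T_c=T_1\left(1-\frac s2\right)+\frac{T_1s^2}{8T_c}+\frac{\theta T_1s^3}{8T_c^2}+O(s^4).$$

Since $T_1/T_c=1+s/2+O(s^2)$, we arrive at

$$\boxed{\,T_c(r)=\frac{1+r}{2}\,T_1+\frac{(1-r)^2}{8}+\left(\frac1{16}+\frac{\theta}{8T_1}\right)(1-r)^3+O\big((1-r)^4\big).} \tag{9}$$

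The functions $\langle N\rangle/V$ and $\ln\Xi/V$ also have no terms of order $t$ or $t^2$ at fixed $b$ and $z$. Therefore

$$\rho_c(r)=\rho_1+O\big((1-r)^3\big),\qquad \frac{p_c}{T_c}=\frac{p_1}{T_1}+O\big((1-r)^3\big). \tag{10}$$

In particular, $T_c''(1)=\frac14$ and $\rho_c'(1)=\rho_c''(1)=0$, whatever the well width, the box size and the conditions $F_k$. No approximation has been made so far.

For the infinite system we need the smoothness hypothesis [16] on which renormalization group treatments rest. It states that near an ordinary critical point the scaling fields and the regular part of the pressure depend smoothly on the couplings of a short-range interaction. The coordinates of the critical point then do so too. Statement (B) shows that $W$ is such an interaction and that its expansion starts with $t^3n_3$. Consequently (7), (9) and (10) hold for the true critical point.

In this limit $\theta$ takes a simple form. Let $f$ be the free energy density in units of $k_BT$. On the critical isochore of the fluid with the added term $gn_3$, the singular part of $f$ is proportional to $|b-b_1+\theta g|^{2-\alpha}$. Since $\alpha>0$, this part dominates both $\partial_b^2f$ and $\partial_b\partial_gf$. The dependence of the amplitude and of the critical density on $g$ gives less singular terms. Using $\langle n_2\rangle=-V\partial_bf$ and $\langle n_3\rangle=-V\partial_gf$, we find

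$$\theta=\lim_{b\to b_1}\left.\frac{\partial\langle n_3\rangle/\partial b}{\partial\langle n_2\rangle/\partial b}\right|_{\rho=\rho_1}. \tag{11}$$

The averages refer to the pure fluid, so the cubic term of (9) is also a property of that fluid.

### 3.2. A wide well

We now let $v=4\pi\lambda^3/3$ be large at fixed $r$. Then $b$ and $t$ are of order $1/v$, and $y=t\rho v$ is of order one. This subsection is a systematic expansion in the inverse range, of the kind used in [11–14]. We do not claim rigorous bounds on its remainders.

Let $j(x)$ be the indicator of the unit ball, with $x$ in units of $\lambda$. Fourier transforms are normalized so that

$$\hat\jmath(q)=\frac{3(\sin q-q\cos q)}{q^3},\qquad \int_q\hat F\equiv\frac{2}{3\pi}\int_0^\infty q^2\hat F\,dq=F(0).$$

Oscillating integrals are understood through the last equality. Put $c_n=\int_q\hat\jmath^{\,n}$, and let $e_y(x)$ have the transform $\hat\jmath/(1-y\hat\jmath)$. We define

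$$D_y=e_y^2-j,\qquad Q(y)=D_y(0),\qquad \Phi(y)=\hat D_y(0)=\sum_{n\ge3}(n-1)c_ny^{n-2}, \tag{12}$$

$$R(y)=-\tfrac12\int_q\left[\ln(1-y\hat\jmath)+y\hat\jmath+\tfrac12y^2\hat\jmath^{\,2}\right].$$

Thus $R''=\Phi/2$. We assume $1-y\hat\jmath>0$, which is the condition for the mixed fluid to be locally stable.

Let $f_0(\rho)$ be the hard-sphere free energy density and $\chi=1/f_0''$. In appendix B it is shown that the free energy corresponding to (2) is

$$f=f_1(\rho;b)-\frac{R(y)}{v}-\frac{t^2}{4}\int_q(\chi_q-\rho)\hat D_y+O(\lambda^{-7}),\qquad \chi_q=\frac{\chi}{1-bv\chi\hat\jmath}. \tag{13}$$

Here $f_1$ is the exact free energy of the pure fluid.

As $v\to\infty$, the critical point tends to the van der Waals point $\rho_0$, at which $\chi'=0$ and $bv\chi=1$. Only two hard-sphere numbers taken at this point will enter:

$$S=\chi/\rho_0,\qquad u=-\rho_0\chi''.$$

In terms of these, $f_4\equiv f_0''''=u/(S^2\rho_0^3)$.

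The density derivatives of the integral in (13) diverge at the critical point. We remove the divergence by absorbing part of $W$ into the well depth. From now on $y_1=t\rho_1v$, and we set

$$\tilde b=b+\delta,\qquad \delta=\tfrac12t^2\Phi(y_1).$$

To the required order $\langle n_2\rangle/V=\frac12\rho^2v+\frac12\int_q(\chi_q-\rho)\hat\jmath$. Equation (13) therefore becomes $f=f_1(\rho;\tilde b)+A_1+A_2$, with

$$A_1=-\frac{R(y)}v+\frac{\delta v\rho^2}{2},\qquad A_2=-\frac{t^2}{4}\int_q(\chi_q-\rho)\left[\hat D_y-\Phi(y_1)\hat\jmath\right]. \tag{14}$$

The term $A_1$ is of order $1/v$ and $A_2$ is of order $1/v^2$. At $\rho=\rho_1$,

$$A_1''=0,\qquad A_1'''=-\tfrac12t^3v^2\Phi'(y_1).$$

At the van der Waals point $\chi_q'=0$ and $\chi_q''=\chi''/(1-\hat\jmath)^2$. Hence, to leading order,

$$\frac{A_2''}{v}=t^3\left[\frac{(yQ)''}{4}-\frac{Sy}{4}\int_q\frac{\partial_y^2\hat D_y}{1-\hat\jmath}+\frac{u}{4y}\int_q\frac{\hat D_y-\Phi\hat\jmath}{(1-\hat\jmath)^2}\right]_{y=y_1}. \tag{15}$$

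Primes inside the bracket refer to $y$. Both integrals converge at $q=0$, because $1-\hat\jmath\simeq q^2/10$ and $\hat D_y-\Phi\hat\jmath=O(q^2)$.

At distances much greater than $\lambda$, each fluid is described by a $\phi^4$ Hamiltonian. Its local potential $U(\rho)$ collects the contributions of wave numbers of order $1/\lambda$ and above. The critical point lies at $U''=U'''=0$, up to terms of order $v^{-2}\ln v$ generated by the critical fluctuations [14].

These terms cannot be obtained completely by perturbation theory. However, they depend only on the remaining couplings of the Hamiltonian, which $A_1$ and $A_2$ change by a relative amount $O(1/v)$. They are therefore the same for the mixture and the pure fluid up to $O(v^{-3}\ln v)$, and they cancel when we expand about the exact point $(b_1,\rho_1)$.

The critical point of the mixture is thus the double zero in $\rho$ of

$$\tfrac12f_4(\rho-\rho_1)^2+A_1'''(\rho-\rho_1)+A_2''-v(\tilde b-b_1). \tag{16}$$

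All four terms are of order $v^{-2}$. The double zero occurs at

$$\rho_c-\rho_1=-\frac{A_1'''}{f_4},\qquad v(\tilde b-b_1)=A_2''-\frac{(A_1''')^2}{2f_4}.$$

Substituting the expressions above, we obtain

$$\boxed{\,b_c=b_1-\tfrac12t^2\,\Phi(y_1)+t^3\,\Psi(y_1)+O(\lambda^{-10}),} \tag{17}$$

$$\Psi(y)=\frac{(yQ)''}{4}-\frac{Sy}{4}\int_q\frac{\partial_y^2\hat D_y}{1-\hat\jmath}+\frac{u}{4y}\int_q\frac{\hat D_y-\Phi\hat\jmath}{(1-\hat\jmath)^2}-\frac{S^2y^3\Phi'^2}{8u}, \tag{18}$$

$$\rho_c=\rho_1+\frac{S^2y_1^3\,\Phi'(y_1)}{2uv}+O(\lambda^{-6}). \tag{19}$$

Relative to $b_1$, the two corrections in (17) are of orders $\lambda^{-3}$ and $\lambda^{-6}$. The critical line follows in parametric form from (1):

$$1/T_c=b_c+\ln(1+t),\qquad r/T_c=b_c+\ln(1-t).$$

Since $\Phi=O(y)$ and $\Psi(0)$ is finite, the shifts in (17) and (19) start at $t^3$. This agrees with the exact results (7) and (10).

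## 4. Results and discussion

The numbers in this section come from substitution in the above formulae. The simulation data are taken from the literature.

For the hard spheres we use the Carnahan–Starling equation [17]. It places the van der Waals point at packing fraction $0.13044$, with $S=0.3616$ and $u=0.3560$. The first coefficients are $c_1=c_2=1$, $c_3=15/32$ and $c_4=34/105$. For $n\ge5$, the Laplace expansion $c_n\simeq2.9735\,n^{-3/2}(1-15/(28n))$ is accurate enough.

Comparing (17) with (7), and using $\Psi(0)\simeq1.15$ from appendix B, we find the cubic coefficient:

$$\theta=\tfrac{15}{32}\rho_1v-1.15+O(1/\lambda). \tag{20}$$

For a wide well the pure fluid can also be treated analytically. Its classical first correction [11, 12] is

$$f_1\simeq f_0-\tfrac12bv\rho^2+\tfrac12b\rho+\frac1{2v}\int_q\ln(1-bv\chi\hat\jmath).$$

The part of the integral linear in $1-bv\chi$ has the coefficient $G=\sum_{n\ge1}c_n\simeq5.48$. The critical condition then gives $T_1=v\chi-GSu/2+O(1/\lambda)$. Combining this with the first correction in (17), we get a formula that needs no simulation input:

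$$T_c=\frac{1+r}{2}\left(0.3773\,\lambda^3-0.353\right)+\frac{(1-r)^2}{4(1+r)}\left[1+\Phi\!\left(\frac{1-r}{(1+r)S}\right)\right]+O(1/\lambda). \tag{21}$$

The departure from the linear mean-field law therefore tends to a finite, explicit function of $r$ as $\lambda\to\infty$. The argument of $\Phi$ is below unity for $r>0.47$. The critical point is an equilibrium one only while it is not pre-empted by the demixed liquid, which in mean-field theory happens near $r=0.6$ [2].

For $r=1$ and $\lambda=2$, formula (21) gives $2.666$. The MC value is $2.684(51)$ [18], and the result of [1] is $2.753$. For $\lambda=3$ it gives $9.835$, against the MC value $9.87(1)$ [19].

For $\lambda=1.5$ we take $T_1=1.2179(3)$ and $\rho_1=0.3067(4)$ from [6]. Equation (20) then gives $\theta\simeq0.88$. The resulting critical temperatures are shown in table 1.

**Table 1.** Critical temperature at $\lambda=1.5$.

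| $r$ | $\frac12(1+r)T_1$ | $b_c=b_1$ | $b_c=b_1-\theta t^3$ | $b_c=b_1-\frac12t^2\Phi$ | Theory [1] | MC [2], as quoted in [1] |
|---|---|---|---|---|---|---|
| 1.2 | 1.3397 | 1.3442 | 1.3436 | 1.3432 | | |
| 0.9 | 1.1570 | 1.1583 | 1.1584 | 1.1586 | | |
| 0.8 | 1.0961 | 1.1016 | 1.1025 | 1.1049 | | |
| 0.72 | 1.0474 | 1.0586 | 1.0612 | 1.0718 | 1.055 | 1.06(1) |

The column $b_c=b_1$ is exact through second order in $1-r$. The next two columns are estimates of the remainder, since $\lambda=1.5$ is not a large width. The estimated remainder is $0.0003$ or less at $r=0.9$, which is the uncertainty of $T_1$ itself. It grows to about one per cent at $r=0.72$.

The existing MC value is too coarse to distinguish these estimates from one another or from [1]. We also note that the constants in (A) and (B) are conservative, and the values of $r$ in the table lie outside the ranges proved there. A sharp test of the theory would be a measurement of $T_c''(1)$, which must equal $\frac14$ for every box size.

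The symmetry of the mixture is not essential. Take arbitrary well depths and put $M_{\mu\nu}=\exp(\epsilon_{\mu\nu}/k_BT)$ for the species $\mu,\nu=a,b$. Suppose that $M_{ab}$ is smaller than both $M_{aa}$ and $M_{bb}$, or larger than both. With $\Lambda=M_{aa}+M_{bb}-2M_{ab}$, define

$$x_a=1-x_b=\frac{M_{bb}-M_{ab}}{\Lambda},\qquad e^b=\frac{M_{aa}M_{bb}-M_{ab}^2}{\Lambda},\qquad t=\Lambda x_ax_b\,e^{-b}. \tag{22}$$

Direct substitution gives $M_{\mu\nu}=e^b(1+t\xi_\mu\xi_\nu)$, where $\xi_a=(x_b/x_a)^{1/2}$ and $\xi_b=-(x_a/x_b)^{1/2}$.

Choose the activities $x_\mu z$. With the weights $x_\mu$, the variable $\xi$ has mean zero and variance one. Every set of bonds with a particle of degree one then drops out of the sum over species, so (4) holds again. Statement (B) holds with a smaller $t_0$ (appendix A). Hence, at fixed $x_a$, equations (7) and (22) locate one point on the critical line of the non-symmetrical mixture, with the same coefficient $\theta$.

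## 5. Conclusions

We have expressed the vapour-liquid critical point of the symmetrical square-well mixture through that of the pure fluid. For any well width the critical temperature is explicit through second order in $1-r$, with curvature $\frac14$, and the critical density does not move at this order. For a wide well the dependence of the critical temperature on $r$ is given through relative order $\lambda^{-6}$. No cut-off or closure enters.

The representation (2), the bounds (5) and (6) and the finite-volume relations are proved. The passage to the infinite system uses the smoothness hypothesis, and the wide-well formulae are asymptotic expansions. At moderate widths $T_1$ and $\rho_1$ remain inputs. Evaluating (11) in a simulation of the pure fluid would fix the cubic term at these widths as well.

## Appendix A

*Proof of (A).* For $t\ge0$, all terms in (3) are non-negative and the empty set contributes $1$. Hence $W\ge0$.

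Every set $\gamma$ in (3) is a union of simple cycles with no bond in common. Choosing one such decomposition for each $\gamma$ gives $e^W\le\prod_C(1+t^{|C|})$, where the product runs over all simple cycles. A given bond lies on at most $(\Delta-1)^{n-2}$ cycles of length $n$, and each such cycle contains $n$ bonds. Thus

$$W\le\sum_Ct^{|C|}\le n_2\sum_{n\ge3}\frac{(\Delta-1)^{n-2}t^n}{n}\le n_2\,\frac{(\Delta-1)t^3}{3[1-(\Delta-1)t]}.$$

Insertion in (2) gives (5).

*Proof of (B).* We use the theorem of Kotecký and Preiss [20]. Consider a finite set of polymers with complex weights $\varphi$, and write $\gamma'\nsim\gamma$ for incompatible polymers. Suppose that non-negative functions $a$ and $d$ satisfy

$$\sum_{\gamma'\nsim\gamma}|\varphi(\gamma')|\,e^{a(\gamma')+d(\gamma')}\le a(\gamma)\quad\text{for all }\gamma.$$

Then the partition function does not vanish. Its logarithm is a sum of terms $\varphi^T(\mathcal C)$ over clusters $\mathcal C$, that is, sets of polymers connected under incompatibility. Each term depends analytically on the weights in $\mathcal C$ alone, and

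$$\sum_{\mathcal C\nsim\gamma}|\varphi^T(\mathcal C)|\,e^{d(\mathcal C)}\le a(\gamma),\qquad d(\mathcal C)=\sum_{\gamma'\in\mathcal C}d(\gamma').$$

In (3) the polymers are the connected sets of bonds with even degrees. They have weights $t^{|\gamma|}$ and are incompatible if they share a particle. We take $a(\gamma)=|\gamma|$ and $d(\gamma)=|\gamma|\ln(t_0/|t|)$. We also add each single particle as a polymer of zero weight, with $a=1$ and $d=0$.

A polymer with $n$ bonds that contains particle $i$ has an Euler circuit starting at $i$. There are therefore at most $\Delta^n$ such polymers, and

$$\sum_{\gamma\ni i}|t|^{|\gamma|}e^{a(\gamma)+d(\gamma)}\le\sum_{n\ge3}(e\Delta t_0)^n=\tfrac14.$$

A polymer of non-zero weight has no more particles than bonds, so the hypothesis of the theorem holds.

Define $w(X)$ as the sum of $\varphi^T(\mathcal C)$ over the clusters whose set of particles is $X$. For these clusters $e^{d(\mathcal C)}\ge(t_0/|t|)^{|X|}$. Applying the theorem to the single-particle polymer $i$ gives

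$$\sum_{X\ni i}|w(X)|\,(t_0/|t|)^{|X|}\le1.$$

Since $|X|\ge3$, inequality (6) follows.

For the non-symmetrical mixture the polymers are the connected sets of bonds with all degrees at least two. Their weights are bounded by $(|t|\xi_m^2)^{|\gamma|}$, where $\xi_m=\max|\xi_\mu|$. Each is covered by a walk that uses every bond twice, so at most $\Delta^{2n}$ of those with $n$ bonds contain a given particle. The same proof applies with $t_0=1/(2e\Delta^2\xi_m^2)$.

## Appendix B

Let $K={\rm artanh}\,t$ and $J_{ik}=j(({\bf r}_i-{\bf r}_k)/\lambda)$, including the diagonal elements. The Hubbard–Stratonovich transformation gives

$$e^W=(\cosh K)^{-n_2}e^{-KN/2}\Big\langle\prod_i\cosh\psi_i\Big\rangle.$$

Here $\psi$ is Gaussian with covariance $KJ$, and is complex along the negative eigendirections.

We write $\ln\cosh\psi=\psi^2/2-\psi^4/12+\dots$ and sum the quadratic term. The resulting propagator $E=KJ(1-KJ)^{-1}$ has elements of order $1/v$ and range of order $\lambda$. A connected diagram with $l$ lines and $m$ vertices is of order $Nv^{m-1-l}$. Only the diagram with a single quartic vertex is larger than $O(Nv^{-3})$, so

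$$W=-\tfrac12{\rm Tr}\ln(1-KJ)-\tfrac12KN-n_2\ln\cosh K-\tfrac14\sum_iE_{ii}^2+O(Nv^{-3}).$$

Within the same error, $n_2\ln\cosh K=\frac14{\rm Tr}(KJ)^2-\frac14NK^2$. After this substitution $K$ can be replaced by $t$:

$$W=-\tfrac12{\rm Tr}\left[\ln(1-tJ)+tJ+\tfrac12t^2J^2\right]-\tfrac14\sum_i(E_{ii}^2-t^2)+O(Nv^{-3}). \tag{B.1}$$

The trace is a functional of the microscopic density $\rho+\delta\rho({\bf r})$, and we expand it in $\delta\rho$. At uniform density $E=te_y$. The linear term vanishes at fixed $N$, which leaves

$$W=\frac{VR(y)}{v}+\frac{t^2}{4}\iint\delta\rho({\bf r})\,D_y\!\left(\frac{{\bf r}-{\bf r}'}{\lambda}\right)\delta\rho({\bf r}')\,d{\bf r}\,d{\bf r}'-\frac{Nt^2}{4}Q(y)+\dots \tag{B.2}$$

We now use $f=f_1-V^{-1}\ln\langle e^W\rangle$, where the average is taken in the pure fluid. To leading order its density correlation function at wave number $q/\lambda$ is $\chi_q$. The mean of (B.2), together with $Q=\int_q\hat D_y$, gives (13).

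Each vertex from the expansion of the trace carries a factor $1/v$, and so does each integration over a wave vector of order $1/\lambda$. The following contributions to $f$ are therefore $O(v^{-3})$:

- the cubic and higher terms in $\delta\rho$;
- the fluctuations of $E_{ii}$;
- the variance and higher cumulants of $W$;
- the loop corrections to $\chi_q$.

We have also treated the hard-sphere correlations as point-like. Since $D_y$ has a cusp proportional to $|x|$ at the origin, this costs $O(t^2/\lambda)=O(\lambda^{-7})$. This is the error stated in (13).

It remains to find $\Psi(0)$. Let $j_n$ be the function with transform $\hat\jmath^{\,n}$. For $x<1$,

$$j_2=1-\tfrac34x+\tfrac1{16}x^3,\qquad j_3=\tfrac{15}{32}-\tfrac9{32}x^2+\tfrac9{160}x^4-\tfrac1{1120}x^6.$$

At small $y$ we have $D_y\simeq2y\,jj_2$, $Q\simeq2y$ and $\Phi\simeq2c_3y$. Equation (18) then gives

$$\Psi(0)=1+\frac u2\sum_{n\ge0}(n+1)I_n,$$

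where

$$I_0=1-c_3=\tfrac{17}{32},\qquad I_n=3\int_0^1x^2(j_2-c_3)\,j_n\,dx\quad(n\ge1).$$

The first integrals are $I_1=0$, $I_2=0.0164$ and $I_3=0.0073$. For larger $n$ the function $j_n$ is nearly parabolic in the unit ball, which gives $I_n\simeq\frac7{128}(c_n-c_{n+1})$. These terms add about $0.23$. The sum is about $0.84$, and so $\Psi(0)\simeq1.15$.
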